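\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\def\C{\mathbb C}
\def\L{\mathcal L}
\def\d{\delta}
\def\z{\zeta}

\begin{document}

\title[Sibony metric and the weak Suita inequality]
{Sibony metric and failure of the weak\\ Suita inequality: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikolov and Thomas proved that on a bounded non-pseudoconvex domain with
$\mathcal C^1$ boundary, the Bergman kernel times the volume of the Azukawa
indicatrix has infimum zero. We give a short, self-contained proof of this
theorem and of the blow-up of the Sibony metric behind it, using one explicit
function glued along a small sphere. The same function gives the theorem for
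every bounded non-pseudoconvex domain which is the interior of its closure. It
also extends their directional lower bound for the Sibony metric to Lipschitz
boundaries, a case they left open.
\end{abstract}

\subjclass[2020]{32F45}

\keywords{Suita conjecture, Bergman kernel, Sibony metric, Azukawa metric}

\maketitle

\section{Results}

Three invariants of a bounded domain $D\subset\C^n$ appear in this note; a
general reference is \cite{JP}. For $z\in D$ and $X\in\C^n$, the Bergman kernel
and the metrics of Azukawa and Sibony are
\begin{gather*}
K_D(z):=\sup\{|f(z)|^2: f\in\mathcal O(D),\ \|f\|_{L^2(D)}\le1\},\\
A_D(z;X):=\limsup_{\lambda\to0}\frac{e^{g_D(z,z+\lambda X)}}{|\lambda|},
\qquad
S_D(z;X):=\sup_v\L_v(z;X)^{1/2}.
\end{gather*}
Here $g_D(z,\cdot)$ is the pluricomplex Green function with pole $z$, and $\L_v$
denotes the Levi form. The function $v:D\to[0,1)$ is required to be
\emph{admissible at $z$}: it vanishes at $z$, it is $\mathcal C^2$ near $z$, and
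$\log v$ is plurisubharmonic on $D$.

We write $V^A_D(z)$ and $V^S_D(z)$ for the volumes of the indicatrices
$\{A_D(z;\cdot)<1\}$ and $\{S_D(z;\cdot)<1\}$. The standard inequality
$S_D\le A_D$ gives $V^A_D\le V^S_D$.

Suita's conjecture \cite{Sui}, settled by B\l ocki \cite{Blo}, has the following
form in several variables, due to B\l ocki and Zwonek \cite[Theorem 2]{BZ}.

\begin{thm}\label{bz}
On a bounded pseudoconvex domain $D$, one has $K_DV^A_D\ge1$.
\end{thm}

Nikolov \cite[Proposition 2]{Nik} showed that no positive lower bound holds if
$D$ is not pseudoconvex and $\partial D$ is of class $\mathcal C^{1+\varepsilon}$.
Our purpose is to give a short proof of the $\mathcal C^1$ version, which is the
main result of Nikolov and Thomas \cite[Proposition 2]{NT1}.

\begin{prop}\label{main}
If a bounded domain $D\subset\C^n$ has $\mathcal C^1$ boundary and is not
pseudoconvex, then $K_D(z_j)V^A_D(z_j)\to0$ for some sequence $(z_j)$ in $D$.
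\end{prop}

The function $\log K_D$ is continuous and plurisubharmonic. If $D$ is not
pseudoconvex, it cannot be an exhaustion function. So, as in \cite{Nik}, $K_D$
stays bounded along some sequence $z_j\to p\in\partial D$. Since
$V^A_D\le V^S_D$, Proposition \ref{main} follows from the next statement, whose
first part is \cite[Proposition 3]{NT1}.

\begin{prop}\label{vol}
Suppose that the boundary of a bounded domain $D\subset\C^n$ is $\mathcal C^1$
near a point $p$, with outer unit normal $\nu$ at $p$. Then
$$\lim_{q\to p}V^S_D(q)=0.$$
Moreover, given $M>0$, one has $S_D(q;X)\ge M|\langle X,\nu\rangle|$ for all
$q\in D$ close enough to $p$ and all $X\in\C^n$.
\end{prop}

The whole proof is in Subsection \ref{pfvol}, and uses only the definition of
$S_D$ and the mean value theorem.

The way we glue plurisubharmonic functions comes from Forn\ae ss and Lee. They
glue along a cylinder, with an exponent $2+\varepsilon$, to estimate $S_D$ on a
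model domain \cite[Proposition 3]{FL}, and along a sphere of fixed radius to
localize $S_D$ \cite[Lemma 5]{FL}. The proof in \cite{NT1} combines this
localization and the convexity of the indicatrix with a reduction to a model
domain, made uniformly in moving coordinates. On the model it glues along a
cylinder, using a conformal map of a slit plane. For models in $\C^2$ whose
defining function does not involve $\Im z_1$, a M\"obius map is used instead in
\cite[Subsection 2.3]{NT2}.

What we add is that one can glue just once, on $D$ itself, along a sphere which
shrinks with the distance to the boundary, and with a constant independent of
its radius. Inside such a sphere a $\mathcal C^1$ domain lies in a half-space.
Hence no localization theorem, model domain, moving coordinates or slit map is
needed.

The same construction has two further consequences, which play no part in the
proofs of Propositions \ref{main} and \ref{vol}. First, although Proposition
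\ref{vol} may fail at a Lipschitz corner \cite[Example 4]{NT1}, Proposition
\ref{main} does not require smoothness.

\begin{prop}\label{fat}
If a bounded domain $D\subset\C^n$ is the interior of $\overline D$ and is not
pseudoconvex, then $\inf_DK_DV^A_D=\inf_DK_DV^S_D=0$.
\end{prop}

In view of Theorem \ref{bz}, a bounded domain with
$D=\operatorname{int}\overline D$ is therefore pseudoconvex if and only if
$\inf_DK_DV^A_D>0$. The hypothesis cannot be omitted, because removing a point
from a ball in $\C^2$ changes neither $K_D$ nor $A_D$.

Second, we obtain a quantitative bound. For $q\in D$, let $p_q$ be a nearest
point of $\partial D$, and put
$$\d_D(q):=\|p_q-q\|,\qquad \nu_q:=\frac{p_q-q}{\d_D(q)},\qquad q^*:=2p_q-q.$$
Following \cite{NT1}, let $H:=\{z:\langle z-q^*,\nu_q\rangle=0\}$ and
$$\d_D^*(q):=\min\{1,\operatorname{dist}(q^*,\overline D\cap H)\},$$
the distance to the empty set being infinite.

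\begin{prop}\label{lip}
Suppose that the boundary of a bounded domain $D\subset\C^n$ is Lipschitz near a
point $p$. Then, for some $C>0$, all $q\in D$ near $p$ and all $X\in\C^n$,
$$CS_D(q;X)\ge\frac{\d_D^*(q)}{\d_D(q)}|\langle X,\nu_q\rangle|+\|X\|.$$
\end{prop}

The $\mathcal C^1$ case is \cite[Proposition 7]{NT1}, and the Lipschitz case is
asked about there. Propositions \ref{fat} and \ref{lip} are proved in Subsections
\ref{pffat} and \ref{pflip}.

\section{Proofs}

Throughout, $B(q,R)$ is the open Euclidean ball, and $d$ is a fixed number with
$\operatorname{diam}D\le d$.

\subsection{Proof of Proposition \ref{vol}.}\label{pfvol}

\begin{lemma}\label{glue}
Let $q\in D$ and $0<R\le d$. Let $h$ be holomorphic on $D\cap B(q,R)$, with
$h(q)=0$ and $|h|\le R$. Then
\begin{equation}\label{est}
3d^2S_D(q;X)^2\ge\|X\|^2+|h'(q)X|^2,\qquad X\in\C^n.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $D$ by $(D-q)/d$ and $h(z)$ by $h(q+dz)/d$, we may assume that $q=0$
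and $d=1$. Pick $\gamma>0$ so small that $R^\gamma>2/3$, and set
$$
w:=\frac{\|z\|^2+|h|^2}{3},\qquad
v:=\begin{cases}
\max\{w,\|z\|^{2+\gamma}\}&\text{on }D\cap B(0,R),\\
\|z\|^{2+\gamma}&\text{on }D\setminus B(0,R).
\end{cases}
$$
Both $\log w$ and $\log\|z\|$ are plurisubharmonic. Since
$w\le\frac23R^2<R^{2+\gamma}$, we have $v=\|z\|^{2+\gamma}$ near
$D\cap\partial B(0,R)$. Hence $\log v$ is plurisubharmonic on $D$, and
$0\le v<1$. Since $w\ge\|z\|^2/3$, we have $v=w$ near $0$. So $v$ is admissible
at $0$, and $3\L_v(0;X)=\|X\|^2+|h'(0)X|^2$.
\end{proof}

Let $\rho$ be a $\mathcal C^1$ function near $p$ such that $D=\{\rho<0\}$ there.
After a unitary change of coordinates and a rescaling of $\rho$, we may assume
that $\nabla\rho(p)=\nu=(1,0,\dots,0)$.

Fix $N>0$. For $q\in D$ near $p$, put $\d:=-\rho(q)$ and $R:=N\d$. If $q$ is
close enough to $p$, then $R\le d$ and $\|\nabla\rho-\nu\|\le1/N$ on $B(q,R)$.
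For $z\in D\cap B(q,R)$, the mean value theorem gives
\begin{equation}\label{half}
\Re(z_1-q_1)\le\rho(z)-\rho(q)+R/N<2\d.
\end{equation}
Thus $z_1-q_1$ is closer to $0$ than to $4\d$, and Lemma \ref{glue} applies to
\begin{equation}\label{moeb}
h(z):=R\,\frac{z_1-q_1}{4\d-(z_1-q_1)}.
\end{equation}
As $h'(q)X=NX_1/4$, we get
$$3d^2S_D(q;X)^2\ge\|X\|^2+\frac{N^2}{16}|X_1|^2.$$
The Sibony indicatrix at $q$ is therefore contained in an ellipsoid, and
\begin{equation}\label{ell}
V^S_D(q)\le\frac{(3\pi d^2)^n}{n!\,(1+N^2/16)}.
\end{equation}
Since $N$ is arbitrary, both assertions of Proposition \ref{vol} follow, and with
them Proposition \ref{main}.\qed

\subsection{Proof of Proposition \ref{fat}.}\label{pffat}

We look for a boundary point where $K_D$ stays bounded and which is touched by a
ball from outside.

Domains of holomorphy are pseudoconvex \cite[Theorem 2.6.5]{Hor}, so $D$ is not
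one. By definition \cite[Definition 2.5.1]{Hor} and the identity theorem, there
are a domain $\Omega\not\subset D$ and a component $G$ of $D\cap\Omega$ such that
each $f\in\mathcal O(D)$ agrees on $G$ with a unique
$\tilde f\in\mathcal O(\Omega)$. By the closed graph theorem, $f\mapsto\tilde f$
is continuous from $L^2(D)\cap\mathcal O(D)$ to $\mathcal O(\Omega)$. Hence $K_D$
is bounded on $G\cap E$ for every compact set $E\subset\Omega$.

Since $\Omega$ is connected, there is a point $a\in\Omega\cap\partial G$. As $G$
is a component of $D\cap\Omega$, we have
$a\notin D=\operatorname{int}\overline D$. So we can choose $b\notin\overline D$
with $B(a,3\|a-b\|)\subset\Omega$. Let $p$ be a point of $\overline G$ nearest to
$b$. Then $p\in\Omega\cap\partial G$. Take unitary affine coordinates in which
$p=0$ and $b=(s,0,\dots,0)$, $s>0$. The inequality $\|z-b\|\ge s$ becomes
$$\Re z_1\le\frac{\|z\|^2}{2s},\qquad z\in G.$$

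Fix $N>0$. For $q\in G$, put $\d:=\|q\|$ and $R:=N\d$. If $\d$ is small enough,
then $R\le d$, $B(q,R)\subset\Omega$, and
$$\Re(z_1-q_1)\le\frac{(N+1)^2\d^2}{2s}+\d<2\d,\qquad z\in G\cap B(q,R),$$
as in \eqref{half}. The set $G\cap B(q,R)$ is a union of components of
$D\cap B(q,R)$. Define $h$ by \eqref{moeb} on these components, and by $0$ on the
others. Lemma \ref{glue} again gives \eqref{ell}. Thus $V^S_D(q)\to0$ as $q\to p$
within $G$, while $K_D(q)$ remains bounded.\qed

\subsection{Proof of Proposition \ref{lip}.}\label{pflip}

Here the half-plane is replaced by the complement of a ray. Let $q\in D$,
$0<R\le d$ and $\|\nu\|=1$. Suppose that on $D\cap B(q,R)$ the function
$\langle z-q,\nu\rangle$ omits a ray $\ell=\{t+s\tau:s\ge0\}$, where $t>0$ and
$\tau\in\C\setminus\{0\}$. Let $\varphi$ map $\C\setminus\ell$ conformally onto
the unit disc, with $\varphi(0)=0$. Koebe's one-quarter theorem gives
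$|\varphi'(0)|\ge1/(4t)$. Taking $h(z):=R\varphi(\langle z-q,\nu\rangle)$ in
\eqref{est}, we obtain
\begin{equation}\label{ray}
3d^2S_D(q;X)^2\ge\|X\|^2+\Bigl(\frac R{4t}\Bigr)^2|\langle X,\nu\rangle|^2.
\end{equation}

By the Lipschitz hypothesis, there are a neighborhood $U$ of $p$, a unit vector
$e$ and an $L$-Lipschitz function $\rho$ on $\C^n$, $L\ge1$, such that
$$D\cap U=\{\rho<0\}\cap U,\qquad \rho(z+se)=\rho(z)+s\quad(s\in\mathbb R).$$
Fix $c>0$ so small that $c\le d$, $(L+1)c\le1$, and $B(q,(L+1)c)\subset U$ for
all $q$ near $p$. For $q\in D$ near $p$, write $\d$, $\d^*$, $\nu$ for
$\d_D(q)$, $\d^*_D(q)$, $\nu_q$, and put $\tau:=\langle e,\nu\rangle$. We may
assume that $\d^*>0$, since otherwise \eqref{est} with $h=0$ suffices.

We first check that $\Re\tau\ge1/L$. Let $u:=e-\nu/L$. For small $s>0$ we have
$\rho(p_q+su)\ge\rho(p_q)+s-s\ge0$, so $p_q+su$ lies outside
$D\supset B(q,\d)$. That is, $\|\d\nu+su\|\ge\d$. Letting $s\to0$ gives
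$\Re\langle u,\nu\rangle\ge0$, as claimed.

Now let $R:=c\d^*$. Suppose that some $z\in D\cap B(q,R)$ satisfies
$\langle z-q,\nu\rangle=2\d+s\tau$ with $s\ge0$. Taking real parts gives
$2\d+s/L<R$, so $2\d+s<LR$. The point $y:=z-se$ lies in $H$, and
$$\max\{\|y-q\|,\|y-q^*\|\}\le\|z-q\|+s+2\d<(L+1)R\le\d^*.$$
In particular $y\in U$, and $\rho(y)=\rho(z)-s<0$. So $y$ is a point of $D\cap H$
at distance less than $\d^*$ from $q^*$, which is impossible. Hence \eqref{ray}
holds with $t=2\d$ and $R=c\d^*$, and the proposition follows.\qed

\smallskip

\noindent{\bf Remark.} Inequality \eqref{ray} also contains the model estimate
\cite[Lemma 8]{NT1}. There
$$D=\{(z_1,z'):|z_1|<1,\ \|z'\|<1,\ \Re z_1<f(\Im z_1,\|z'\|)\},$$
where $f(0,0)=0$ and $f(0,\cdot)$ is strictly increasing. Let $0<R\le1$,
$\d:=f(0,R)<1$ and $q:=(-\d,0')$. On $D\cap B(q,R)$ the function $z_1+\d$ omits
$[2\d,\infty)$. So \eqref{ray}, with $d=3$, yields
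$S_D(q;X)\ge R|X_1|/(24\sqrt3\,\d)$.

\end{document}
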